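# A short proof of Gao's theorem on the Batyrev–Tschinkel cubic surface bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^3\times\mathbb P^3$ be the Fano fivefold $\sum x_iy_i^3=0$ over a field of characteristic $0$. Gao proved that every thin map to $X$ with invariants $(a,b)\ge(1,2)$ factors rationally through one of three explicit divisors or one of three explicit triple covers. We give a short proof using only Kawamata–Viehweg vanishing, resolution of indeterminacy and classical geometry. It also shows that the three covers alone suffice.

## 1. Introduction

Let $F$ be a field of characteristic $0$, and let
$$X=\{x_0y_0^3+x_1y_1^3+x_2y_2^3+x_3y_3^3=0\}\subset \mathbb P^3_x\times\mathbb P^3_y,$$
with projections $\pi_x,\pi_y$. Let $H$ and $M$ be the pullbacks of the hyperplane classes of $\mathbb P^3_x$ and $\mathbb P^3_y$, and put $L=-K_X=3H+M$. We use the same letters for the pullbacks of these classes to any variety over $X$.

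Call a variety *nice* if it is smooth, projective and geometrically integral. A morphism $f:Y\to X$ from a nice variety is *thin* if it is generically finite onto its image and is not birational onto $X$. Its invariants are
$$a(Y,L)=\inf\{t\in\mathbb R: K_Y+tL\text{ is pseudo-effective}\},$$
$$b(F,Y,L)=\dim\{\alpha\in \operatorname{Nef}_1(Y):(K_Y+a(Y,L)L)\cdot\alpha=0\}.$$
Here $\operatorname{Nef}_1(Y)$ is the cone dual to the cone of effective divisors defined over $F$. Pairs $(a,b)$ are ordered lexicographically, and $X$ itself has $(a,b)=(1,2)$.

For $\tau\in\mathfrak S_4$ put
$$X_\tau=\{s^3x_{\tau(0)}x_{\tau(1)}=t^3x_{\tau(2)}x_{\tau(3)}\}\subset X\times\mathbb P^1_{s,t},$$
$$V_\tau=\{x_{\tau(0)}y_{\tau(0)}^3+x_{\tau(1)}y_{\tau(1)}^3=0\}\subset X,$$
and let $f_\tau:X_\tau\to X$ be the projection. Up to isomorphism over $X$, there are three of each.

**Theorem.** *Let $f:Y\to X$ be a thin map from a nice $F$-variety with $(a(Y,L),b(F,Y,L))\ge(1,2)$. Then $f$ factors rationally over $F$ through $f_\tau$ for some $\tau$.*

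### Previous work

Batyrev and Tschinkel [BT] used $X$ to show that the exceptional set in Manin's conjecture can be Zariski dense. Lehmann, Sengupta and Tanimoto [LST] proposed a description of the exceptional set in terms of thin maps with large $(a,b)$. Lehmann and Tanimoto [LT2, §12] computed it for the analogous quadric bundle.

Gao [G1, Theorem 1.8] proved the theorem above with the conclusion that $f$ factors rationally through some $f_\tau$ *or some* $V_\tau$. This is the only earlier proof I know of; Gao's later paper [G2] treats Fano threefolds. The proof in [G1] classifies adjoint rigid subvarieties dimension by dimension, excludes their adjoint rigid covers, and then studies families of them. It uses:

- finite generation of adjoint rings [BCHM], boundedness of adjoint rigid subvarieties, and invariance of log plurigenera;
- Takayama's extension theorem, inversion of adjunction, and local computations of singularities;
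- the classification of polarized varieties with large $a$-invariant;
- the nonexistence of adjoint rigid $a$-covers of del Pezzo surfaces [LT1] and of Fano threefolds [BLRT];
- monodromy and specialization of Néron–Severi groups.

### What is new

The proof below uses none of the results in this list. It also gives a stronger conclusion, since the $V_\tau$ are not needed.

Suppose that a thin map $f$ lifts to no $X_\tau$. This is a condition on the function field of $Y$, and it forces the cubic surfaces that arise to have Picard group $\mathbb Z$. A single inequality then shows that $|K_Y+L|$ contains a pencil, unless $f$ is birational onto a fibre of $\pi_x$ or $\pi_y$ (§3). Passing to the generic fibre of the pencil keeps the function field, lowers the dimension, and cannot lower $b$. The theorem follows by induction over all ground fields at once (§4).

Some ingredients have precedents. Lemma 1 is Segre's criterion [Se], whose standard proof we include. Lemma 2 is a quantitative variant, in Picard rank one, of [LT1, Theorem 6.2]. Cutting by members of $|H|$ and lifting sections appears in [G1] and [LT2]. The pencil replaces the Iitaka fibration used in [LT1] and [LST]. For base changes of del Pezzo fibrations, $b$ is computed on the generic fibre in [G2].

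### Tools

Besides Bertini's theorems, Riemann–Roch, Riemann–Hurwitz, purity of the branch locus and Hironaka's resolution of indeterminacy, we use the following facts over an algebraically closed field of characteristic $0$.

- If $D$ is a nef and big divisor on a smooth projective variety $Y$, then $H^i(Y,K_Y+D)=0$ for $i>0$ (Kawamata–Viehweg vanishing [La, Theorem 4.3.1]).
- A smooth cubic surface is simply connected. It contains exactly 27 lines, and they generate its Picard group, which is torsion-free.
- A smooth projective surface with $p_g=0$ and irregularity $q\ge1$ has a morphism with connected fibres onto a smooth curve of genus $q$, namely its Albanese map [Be, Chapter V].

From now on, $k$ denotes an arbitrary field of characteristic $0$.

## 2. Cubic surfaces

Write $h=-K_S$ for the hyperplane class of a smooth cubic surface $S$.

**Lemma 1 (Segre).** *Let $S=\{\sum c_iy_i^3=0\}\subset\mathbb P^3_k$, with all $c_i\neq0$. If no ratio $c_{\tau(0)}c_{\tau(1)}/(c_{\tau(2)}c_{\tau(3)})$ is a cube in $k$, then $\operatorname{Pic}S=\mathbb Zh$.*

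*Proof.* The group $\operatorname{Pic}S$ injects into $\operatorname{Pic}S_{\bar k}$, and non-cubes remain non-cubes in a quadratic extension. So we may assume that $k$ contains a primitive cube root of unity $\omega$.

Choose $u,v\in\bar k$ with $u^3=c_1/c_0$ and $v^3=c_3/c_2$. The nine lines
$$y_0+\omega^iuy_1=y_2+\omega^jvy_3=0,\qquad (i,j)\in\mathbb F_3^2,$$
form a $3\times3$ array in which each row and each column is a plane section of $S$. The Galois group acts on the array through a group of translations $\Gamma\subset\mathbb F_3^2$. By hypothesis $uv\notin k$ and $u/v\notin k$, so $\Gamma$ lies in neither $\{i+j=0\}$ nor $\{i=j\}$. Hence $\Gamma$ is a coordinate axis or all of $\mathbb F_3^2$. Every orbit therefore sums to a multiple of $h$.

The other two pairings of the coordinates give the same conclusion for the other 18 lines. By averaging, every $D\in\operatorname{Pic}S$ equals $\lambda h$ for some $\lambda\in\mathbb Q$. Intersecting with a line shows that $\lambda\in\mathbb Z$. ∎

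**Lemma 2.** *Let $S$ be a smooth cubic surface over $k$ with $\operatorname{Pic}S=\mathbb Zh$. Let $\phi:T\to S$ be a morphism from a nice $k$-variety that is generically finite onto its image, and put $M=\phi^*h$. Then $h^0(T,K_T+M)\ge1$, with equality only if $T=\operatorname{Spec}k$ or $\phi$ is birational onto $S$.*

*Proof.* The case $\dim T=0$ is clear. If $T$ is a curve, then $\deg M=\phi_*[T]\cdot h$ is a positive multiple of $3$, so
$$h^0(K_T+M)=g(T)-1+\deg M\ge2.$$

Let $T$ be a surface. The ramification divisor $R\sim K_T+M$ is effective and defined over $k$. It remains to show that $h^0(R)\ge2$ when $\deg\phi\ge2$. Let $C\in|M|$ be a general member, which is a smooth geometrically connected curve, and put
$$m=R\cdot M=\phi_*R\cdot h=2g(C)-2.$$
The last two expressions show that $m$ is divisible by $3$ and by $2$. Also $\phi_*R\ne0$: otherwise, by purity, the Stein factorization of $\phi$ would give a nontrivial connected étale cover of $S_{\bar k}$. Thus $m\ge6$.

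Now work over $\bar k$. If $p_g(T)>0$, then $h^0(R)\ge h^0(M)\ge4$. Suppose that $p_g(T)=0$, and let $q$ be the irregularity of $T$. We claim that
$$m\ge 4(q-1).$$
This is trivial if $q=0$. Otherwise, let $G$ be a general fibre of the Albanese map of $T$. We have $M\cdot G\ge2$, because $\phi$ is generically finite and $S$ is not covered by lines. So $C$ maps with degree at least $2$ onto a curve of genus $q$, and Riemann–Hurwitz gives the claim.

Vanishing and Riemann–Roch now give
$$h^0(R)=1-q+\frac m2\ge\frac m4>1.\qquad∎$$

## 3. Finding a pencil

Let $f:Y\to X_k$ be a morphism from a nice $k$-variety that is generically finite onto its image. Call $f$ *cube-free* if no $x_i$ vanishes identically on $Y$ and none of
$$\frac{x_0x_1}{x_2x_3},\qquad \frac{x_0x_2}{x_1x_3},\qquad \frac{x_0x_3}{x_1x_2}\tag{1}$$
is a cube in $k(Y)$.

A rational lift of $f$ to $X_\tau$ is a solution $(s:t)\in\mathbb P^1(k(Y))$ of the equation of $X_\tau$. If some $x_i$ vanishes on $Y$, then $(1:0)$ or $(0:1)$ is a solution. Hence **$f$ is cube-free if and only if it factors rationally through no $f_\tau$.**

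**Proposition 3.** *Let $f:Y\to X_k$ be cube-free, with $\dim Y>0$. Then either $h^0(Y,K_Y+L)\ge2$, or $f$ is birational onto one of the following:*

1. *a smooth fibre of $\pi_x$ with Picard group $\mathbb Z$;*
2. *a fibre of $\pi_y$, which is a plane;*
3. *$X_k$.*

*Proof.* **Step 1: the generic fibre over $\mathbb P^3_x$.** Let $\Lambda=\pi_xf(Y)$, let $d=\dim\Lambda$, and let $Y\to B\to\Lambda$ be the Stein factorization. The generic fibre $T$ of $Y\to B$ is a nice variety over $k(B)$. The map $f$ induces a morphism
$$\phi:T\to S=\Big\{\sum x_iy_i^3=0\Big\}\subset\mathbb P^3_{k(B)}$$
that is generically finite onto its image. Since $k(B)\subset k(Y)$, Lemma 1 gives $\operatorname{Pic}S=\mathbb Zh$. Put
$$r=h^0(T,K_T+M),\qquad \delta=\deg\Lambda\cdot[k(B):k(\Lambda)].$$
By Lemma 2 we have $r\ge1$, with equality only if $T=\operatorname{Spec}k(B)$ or $\phi$ is birational onto $S$.

If $d=0$, then $T=Y$ and $L=M$, so either $h^0(K_Y+L)\ge 2$ or we are in case 1. Assume from now on that $d\ge1$.

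**Step 2: the inequality.** Over $\bar k$, cut $Y$ successively by $d$ general hyperplanes of $\mathbb P^3_x$. This gives
$$Y_{\bar k}=Y_d\supset Y_{d-1}\supset\dots\supset Y_0 .$$
By Bertini, $Y_i$ is smooth and irreducible for $i\ge1$, and $f|_{Y_i}$ is generically finite onto its image. The scheme $Y_0$ is a disjoint union of $\delta$ general fibres of $Y\to B$, and $H$ is trivial on it.

Put $N_i(t)=h^0(Y_i,K_{Y_i}+tH+M)$, so that $N_0(t)=\delta r$ for all $t$. For $i\ge1$, adjunction gives the exact sequence
$$0\to\mathcal O_{Y_i}(K_{Y_i}+tH+M)\to\mathcal O_{Y_i}(K_{Y_i}+(t+1)H+M)\to\mathcal O_{Y_{i-1}}(K_{Y_{i-1}}+tH+M)\to0 .$$
Whenever $tH+M$ is nef and big on $Y_i$, vanishing yields
$$N_i(t+1)=N_i(t)+N_{i-1}(t).\tag{2}$$
This applies for all $t\ge1$, because $tH+M$ is then ample on $X$. Therefore
$$h^0(Y,K_Y+L)=N_d(3)\ \ge\ N_1(4-d)=N_1(1)+(3-d)\,\delta r.\tag{3}$$

**Step 3: the case of at most one section.** Suppose that $h^0(Y,K_Y+L)\le1$. By (3), either $d=3$, or $d=2$ and $\delta=1$. So $\Lambda$ is $\mathbb P^3_x$ or a plane, and $Y_1$ is the preimage of a general line $\ell\subset\Lambda$. For $y\in\mathbb P^3_y$, let $\Pi_y\subset\mathbb P^3_x$ be the plane $\sum x_iy_i^3=0$.

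Suppose first that $\Lambda\subset\Pi_y$ for every geometric point $(x,y)$ of $f(Y)$. Then $\Lambda=\Pi_y$, and this determines $(y_0^3:\dots:y_3^3)$. So $y$ takes finitely many values on $Y$, and hence is constant. Thus $f$ maps $Y$ onto a fibre of $\pi_y$, with degree $\delta=1$. This is case 2.

Otherwise, $\Lambda\not\subset\Pi_y$ for a general point $(x,y)$ of $f(Y)$. We may choose the general line $\ell$ by first choosing such a point and then taking a general line in $\Lambda$ through $x$. So the open subset of $Y_1$ on which $\ell\not\subset\Pi_y$ is nonempty. On this subset, $x=\ell\cap\Pi_y$ is determined by $y$. Hence $Y_1\to\mathbb P^3_y$ is generically finite onto its image, and $M$ is nef and big on $Y_1$.

We may therefore apply (2) with $i=1$ and $t=0$, which gives $N_1(1)\ge\delta r$. Now (3) gives $(4-d)\delta r\le1$, so $d=3$ and $\delta=r=1$. In particular $k(B)=k(\mathbb P^3_x)$, and $S$ is the generic fibre of $\pi_x$.

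This surface has no rational point. Indeed, let $y_0,\dots,y_3\in k[x_0,\dots,x_3]$ be polynomials, not all zero. The lexicographically leading monomials of the nonzero terms $x_iy_i^3$ have pairwise distinct exponent vectors modulo $3$, so $\sum x_iy_i^3\neq0$.

Hence $T\ne\operatorname{Spec}k(B)$. Since $r=1$, the map $\phi$ is birational onto $S$, and so $f$ is birational onto $X_k$. This is case 3. ∎

In each of the cases 1–3, the image $Z=f(Y)$ is smooth and $L|_Z=-K_Z$. Consequently
$$K_Y+L\sim K_Y-f^*K_Z\sim\sum_j e_jE_j,\qquad e_j>0,\tag{4}$$
where the $E_j$ are all the $f$-exceptional prime divisors. In particular, **$K_Y+L$ is effective for every cube-free map.**

## 4. Proof of the theorem

For a nice $k$-variety $Y$ with a morphism to $X_k$, define
$$\Phi(Y)=\{\alpha\in\operatorname{Hom}(\operatorname{Pic}Y,\mathbb R):\ \alpha(D)\ge0\text{ for all effective }D,\ \ \alpha(K_Y+L)=0\}.$$
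Let $\beta(Y)$ be the dimension of its linear span. Note that if $\alpha\in\Phi(Y)$ vanishes on an effective divisor, then it vanishes on each component of that divisor.

**Proposition 4.** *If $f:Y\to X_k$ is cube-free and not birational onto $X_k$, then $\beta(Y)\le1$.*

*Proof.* We use induction on $\dim Y$, for all fields $k$ simultaneously. If $\dim Y=0$, then $\operatorname{Pic}Y=0$. So let $\dim Y>0$ and apply Proposition 3.

In cases 1 and 2, the group $\operatorname{Pic}Y$ is generated by $f^*\operatorname{Pic}Z\cong\mathbb Z$ and the $E_j$. By (4), every $\alpha\in\Phi(Y)$ vanishes on all the $E_j$. Hence $\beta(Y)\le1$.

In the remaining case, $K_Y+L$ has two linearly independent sections. Their ratio is a nonconstant rational function. Choose a birational morphism $\mu:Y'\to Y$, with $Y'$ nice, on which this function becomes a morphism $\psi:Y'\to\mathbb P^1$. Since $K_{Y'}-\mu^*K_Y$ is effective,
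$$K_{Y'}+L\sim P+E,\qquad\text{where }P=\psi^*(\infty)\text{ and }E\ge0.\tag{5}$$

Let $Y'\to C\to\mathbb P^1$ be the Stein factorization, put $k'=k(C)$, and let $W$ be the generic fibre of $Y'\to C$. Then $W$ is a nice $k'$-variety of dimension $\dim Y-1<5$, and the induced map $W\to X_{k'}$ is generically finite onto its image. This map is cube-free, because
$$k'(W)=k(Y).$$
By induction, $\beta(W)\le1$. It remains to show that $\beta(Y)\le\beta(W)$.

Let $\alpha\in\Phi(Y)$. The pushforward $\mu_*:\operatorname{Pic}Y'\to\operatorname{Pic}Y$ is surjective, preserves effectivity, and sends $K_{Y'}+L$ to $K_Y+L$. So $\alpha'=\alpha\circ\mu_*$ lies in $\Phi(Y')$ and determines $\alpha$.

By (5), $\alpha'(P)=0$. The fibre of $\psi$ over any closed point is linearly equivalent to a multiple of $P$, so $\alpha'$ vanishes on every component of every such fibre. These components generate the kernel of the surjective restriction map $\operatorname{Pic}Y'\to\operatorname{Pic}W$. Thus $\alpha'$ descends to a homomorphism $\alpha'':\operatorname{Pic}W\to\mathbb R$.

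Every effective divisor on $W$ is the restriction of its closure in $Y'$, and $K_{Y'}|_W\sim K_W$. Hence $\alpha''\in\Phi(W)$. The map $\alpha\mapsto\alpha''$ is linear and injective on the span of $\Phi(Y)$, so $\beta(Y)\le\beta(W)\le1$. ∎

*Proof of the theorem.* Suppose that the thin map $f$ factors rationally through no $f_\tau$. Then $f$ is cube-free, so $K_Y+L$ is effective and $a(Y,L)\le1$. If $a(Y,L)=1$, the intersection pairing embeds the cone defining $b(F,Y,L)$ linearly into $\Phi(Y)$. Proposition 4 then gives $b(F,Y,L)\le1$. In either case $(a(Y,L),b(F,Y,L))<(1,2)$. ∎

## 5. Rational points

Let $\mathcal Z\subset X(F)$ be the union of the sets $f(Y(F))$, over all maps $f$ satisfying the hypotheses of the theorem.

**Corollary 5.** *The set $\mathcal Z$ is contained in the thin set $\bigcup_\tau f_\tau(X_\tau(F))$. A point of $X(F)$ with $x_0x_1x_2x_3\ne0$ lies in $\mathcal Z$ if and only if one of the ratios (1) is a cube in $F$.*

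*Proof.* Points with $x_0x_1x_2x_3=0$ lift to every $X_\tau(F)$. Suppose that $p\in Y(F)$ maps to a point with $x_0x_1x_2x_3\ne0$. By the theorem, one of the ratios (1) equals $w^3$ for some $w\in F(Y)$. Since $\mathcal O_{Y,p}$ is integrally closed, $w$ is regular at $p$, and the ratio takes the value $w(p)^3$. This proves the inclusion and the "only if" statement.

Conversely, suppose for instance that $x_1x_3/(x_0x_2)=c^3$ with $c\in F^\times$. The three lines
$$y_0+uy_1=y_2+(c/u)y_3=0,\qquad u^3=x_1/x_0,$$
on the fibre $\pi_x^{-1}(x)$ are pairwise disjoint. Their sum is defined over $F$ and has self-intersection $-3$. So the fibre has Picard rank at least $2$, and its inclusion in $X$ has $(a,b)\ge(1,2)$. ∎

**Remark.** Corollary 1.9 of [G1] asserts that $\mathcal Z$ also contains every $V_\tau(F)$. This needs a small correction. Over $\mathbb Q$, the point $((1:2:1:1),(0:0:1:-1))$ lies on $V_{\mathrm{id}}$. Its ratios (1) are $2,\tfrac12,\tfrac12$, so it does not lie in $\mathcal Z$. It is the intersection point of three conjugate lines, none of which is defined over $\mathbb Q$. The statement of [G1, Theorem 1.8] is unaffected.
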